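\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\bC}{{\mathbf C}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bO}{{\mathbf O}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Pro}{\operatorname{Pr}}
\newcommand{\dd}{\operatorname{d}}
\newcommand{\Al}{\textup{\textsf{A}}}
\newcommand{\Sy}{\textup{\textsf{S}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

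\begin{document}

\title[Classes of $\pi$-elements and large $\pi$-subgroups]
{Conjugacy classes of $\pi$-elements\\ and large $\pi$-subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Malle, Navarro and Robinson asked whether the number of $p$-regular
classes of a finite group is at most the class number of some
$p'$-subgroup. We show that the answer is negative, even up to a
constant factor. We then prove two substitutes that hold for every
finite group $G$ and every set of primes $\pi$: the number $k_\pi(G)$ of
classes of $\pi$-elements is at most the order of a solvable
$\pi$-subgroup, and at most a fixed power of the class number of a
nilpotent $\pi$-subgroup. We also extend P.~M.~Neumann's theorem on the
commuting probability to the ratio $k_\pi(G)/|G|_\pi$.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, write $k(G)$ for the number of conjugacy classes
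and $\Pro(G)=k(G)/|G|$ for the commuting probability. Groups with large
commuting probability are close to abelian. Gustafson \cite{Gustafson}
showed that $G$ is abelian when $\Pro(G)>5/8$. A theorem of
P.~M.~Neumann \cite{Neumann} covers every positive value: if
$\Pro(G)\geq\delta>0$, then $G$ has a subgroup $H$ with $|G:H|$ and
$|H'|$ bounded in terms of $\delta$. See \cite{GR,Eberhard} for later
developments.

Given a set of primes $\pi$, let $k_\pi(G)$ count the conjugacy classes
of $\pi$-elements of $G$, and put
\[\dd_\pi(G):=k_\pi(G)/|G|_\pi.\]
Robinson proved that $k_\pi(G)\leq |G|_\pi$, see \cite[Lemma 3.5]{MNR}.
Mar\'oti and Nguyen \cite{MN} showed that $\dd_\pi(G)>5/8$ forces an
abelian Hall $\pi$-subgroup. Hung, Mar\'oti and Mart\'inez \cite{HMM}
showed that $\dd_\pi(G)>1/p$, where $p=\min\pi$, forces a nilpotent Hall
$\pi$-subgroup $H$ with $|H'|\leq p$. Related criteria are due to
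Tong-Viet \cite{TV} and Schroeder \cite{Schroeder}.

These results suggest that many classes of $\pi$-elements can only come
from a large $\pi$-subgroup with many classes. If $G$ is
$\pi$-separable, a Hall $\pi$-subgroup $H$ does satisfy
\begin{equation}\label{eq:MNR}
k_\pi(G)\leq k(H).
\end{equation}
The main question of Malle, Navarro and Robinson in \cite{MNR} is
whether, for $\pi=p'$, every finite group has a $\pi$-subgroup $H$
satisfying \eqref{eq:MNR}. In this case $k_\pi(G)$ is the number of
irreducible $p$-Brauer characters. They also study the question for
arbitrary $\pi$, where a positive answer would contain the theorems of
\cite{MN} and \cite{HMM}. Our first result answers their question in the
negative.

\begin{thm}\label{thm:counter}
Let $p\in\{3,5\}$. There is a finite group $G$ such that
$k_{p'}(G)>k(H)$ for every $p'$-subgroup $H$ of $G$. In fact, there are
groups $G$ with $k_{p'}(G)$ arbitrarily large such that
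$k_{p'}(G)>k(H)^{1.001}$ for every $p'$-subgroup $H$.
\end{thm}

The principle behind the question nevertheless holds for all groups and
all sets of primes. One may either replace $k(H)$ by $|H|$, or raise it
to a fixed power.

\begin{thm}\label{thm:main}
Every finite group $G$ has, for every set of primes $\pi$,
\begin{enumerate}[\rm(i)]
\item a solvable $\pi$-subgroup $H$ with $k_\pi(G)\leq |H|$, and
\item a nilpotent $\pi$-subgroup $H$ with $k_\pi(G)\leq k(H)^{23}$.
\end{enumerate}
\end{thm}

Part (i) replaces the number $|G|_\pi$ in Robinson's bound by the order
of an actual subgroup. When $\pi$ is the set of all primes it is a
theorem of Liebeck and Pyber \cite{LP}. Even in that case the subgroup
in (i) cannot always be taken nilpotent, as Tertooy \cite{Tertooy}
recently showed.

Equivalently, part (i) provides a solvable $\pi$-subgroup $H$ with
$|G|_\pi/|H|\leq 1/\dd_\pi(G)$. Under the hypothesis $\dd_\pi(G)>1/p$ of
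\cite{HMM}, such an $H$ is a Hall subgroup. For smaller values of
$\dd_\pi(G)$ Hall subgroups need not exist, but the conclusion of
\cite{HMM} survives up to a bounded error. This is the analogue of
Neumann's theorem for $\dd_\pi$.

\begin{thm}\label{thm:neumann}
For every $\delta>0$ there is a number $m$, depending only on $\delta$,
with the following property. If $G$ is a finite group and $\pi$ is a set
of primes with $\dd_\pi(G)\geq\delta$, then $G$ has a nilpotent
$\pi$-subgroup $H$ of class at most $2$ with $|G|_\pi/|H|\leq m$ and
$|H'|\leq m$.
\end{thm}

Theorems \ref{thm:main} and \ref{thm:neumann} use the classification of
finite simple groups. The examples for Theorem \ref{thm:counter} can be
checked by hand.

Section \ref{sec:prelim} collects basic inequalities. In Section
\ref{sec:reduction} we deduce Theorems \ref{thm:main} and
\ref{thm:neumann} from two statements on simple groups, and in Section
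\ref{sec:simple} we prove those statements. Section \ref{sec:examples},
which depends only on Lemma \ref{lem:basic}, contains the proof of
Theorem \ref{thm:counter} and some open questions.


\section{Class numbers}\label{sec:prelim}

We begin with known facts, which will often be used without mention.

\begin{lem}\label{lem:basic}
Let $N$ be a normal subgroup of a finite group $G$, and let
$\mu\subseteq\pi$ be sets of primes.
\begin{enumerate}[\rm(i)]
\item $k_\pi(G/N)\leq k_\pi(G)\leq k_\pi(N)k_\pi(G/N)$.
\item $\dd_\pi(G)\leq\dd_\mu(G)\leq 1$.
\item If $G$ is $\pi$-separable and $H$ is a Hall $\pi$-subgroup, then
$k_\pi(G)\leq k(H)$.
\item If $X$ is a section of a Sylow $p$-subgroup of $G$, then
$\dd_p(G)\leq\Pro(X)$. If $X$ is non-abelian, then
$\Pro(X)\leq\min\{5/8,2/p\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The first inequality in (i) holds because $\pi$-elements lift to
$\pi$-elements, and the second is \cite[Lemma 2.3]{FG}. Part (ii) is
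\cite[Proposition 5]{MN}. For (iii) and (iv), see
\cite[Lemmas 2.1 and 3.1]{HMM}, and recall that the commuting
probability does not decrease on passing to a subgroup or a quotient
\cite[Lemma 2]{GR}.
\end{proof}

\begin{lem}\label{lem:lift}
Let $L/N$ be a section of a finite group $G$, and suppose that it is a
solvable (respectively, nilpotent) $\pi$-group. Then $L/N$ is a quotient
of a solvable (respectively, nilpotent) $\pi$-subgroup of $G$.
\end{lem}

\begin{proof}
Choose $H\leq L$ minimal with $HN=L$. Then $H\cap N\leq\Phi(H)$. Each of
the properties of being a $\pi$-group, solvable or nilpotent passes from
$H/\Phi(H)$ to $H$.
\end{proof}

\begin{lem}\label{lem:34}
If $S$ is a non-abelian simple group that is not a $\pi'$-group, then
$\dd_\pi(S)\leq 3/4$.
\end{lem}

\begin{proof}
Let $p\in\pi$ divide $|S|$ and let $P\in\Syl_p(S)$. By Lemma
\ref{lem:basic} we may assume that $\pi=\{p\}$ and $P$ is abelian. By
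Burnside's transfer theorem, $X=\bN_S(P)/\bC_S(P)$ is nontrivial. Each
nontrivial element of $X$ fixes at most half of $P$, so $X$ has at most
$3|P|/4$ orbits on $P$.
\end{proof}


\section{Reduction to simple groups}\label{sec:reduction}

A subgroup $K$ of $S$ is \emph{intravariant} if every automorphism of
$S$ maps $K$ to an $S$-conjugate of $K$. Sylow subgroups are examples.
The next two theorems are proved in Section \ref{sec:simple}.

\begin{thm}\label{thm:simple}
A non-abelian simple group $S$ has, for every set of primes $\pi$,
\begin{enumerate}[\rm(i)]
\item an intravariant solvable $\pi$-subgroup $K$ with
$k_\pi(S)\leq|K|$, and
\item an abelian $\pi$-section $A$ with $k_\pi(S)\leq|A|^8$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:cover}
For every $\delta>0$ there is a positive integer $c(\delta)$ with the
following property. Let $S$ be a non-abelian simple group, not a
$\pi'$-group, with $\dd_\pi(S)\geq\delta$, and let
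$S\leq A\leq\Aut(S)$. Then $A$ has a family of at most $c(\delta)$
solvable subgroups whose conjugates contain all the $\pi$-elements of
$A$.
\end{thm}

\subsection{Large $\pi$-subgroups}

Part (i) of Theorem \ref{thm:main} follows by a Frattini argument. For
(ii) we follow the pattern used for $k(G)$ in \cite{KR,LP}.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
We use induction on $|G|$. Let $N$ be a minimal normal subgroup. We
claim that $N$ has a solvable $\pi$-subgroup $K$ with
$k_\pi(N)\leq|K|$ and $G=N\bN_G(K)$. If $N$ is abelian, take
$K=\bO_\pi(N)$. Otherwise $N=S^{g_1}\times\cdots\times S^{g_n}$ with $S$
simple and $g_i\in G$. Choose $K_0\leq S$ as in Theorem
\ref{thm:simple}(i) and let $K=K_0^{g_1}\times\cdots\times K_0^{g_n}$.
By intravariance every $G$-conjugate of $K$ is an $N$-conjugate, which
proves the claim.

Now $G/N$ is a quotient of $\bN_G(K)/K$. By induction and Lemma
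\ref{lem:lift}, the latter group has a solvable $\pi$-subgroup $H/K$ of
order at least $k_\pi(G/N)$. Then $H$ is a solvable $\pi$-group and
\[|H|\geq k_\pi(N)k_\pi(G/N)\geq k_\pi(G).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
We use two results of Liebeck and Pyber \cite{LP}. A subgroup of $\Sy_n$
has at most $2^{n-1}$ classes, and a completely reducible subgroup of
$\GL(n,q)$ has at most $q^{10n}$ classes.

By Lemmas \ref{lem:basic}(i) and \ref{lem:lift} we may assume that
$\bO_{\pi'}(G)=1$. Let $b$ be the largest class number of a nilpotent
$\pi$-subgroup of $G$. By Lemma \ref{lem:lift}, every abelian
$\pi$-section of $G$ has order at most $b$. The Fitting subgroup $F$ of
$G$ is a $\pi$-group, so $k(F)\leq b$.

Put $\overline G=G/\Phi(G)$. Since $\Phi(\overline G)=1$, the
generalized Fitting subgroup of $\overline G$ is its socle. It has the
form $V\times E$, where $V=F/\Phi(G)$ and
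$E=S_1\times\cdots\times S_n$ with the $S_i$ non-abelian simple, and its
centralizer is $V$. No $S_i$ is a $\pi'$-group. Indeed, suppose that
$L/\Phi(G)$ is a normal $\pi'$-subgroup of $\overline G$. By the
Schur--Zassenhaus theorem and the Frattini argument, $\Phi(G)$ has a
complement $L_0$ in $L$ with $G=\Phi(G)\bN_G(L_0)$. So $L_0$ is normal
in $G$, and hence trivial.

It follows that $E$ has an abelian $\pi$-subgroup of order at least
$2^n$, so $2^n\leq b$. Also $k_\pi(E)\leq b^8$, by Theorem
\ref{thm:simple}(ii).

Let $C=\bC_{\overline G}(V)$, and let $V_1,\ldots,V_s$ be the Sylow
subgroups of $V$. By Clifford's theorem, the centralizer of
$V_1\cdots V_{i-1}$ acts completely reducibly on $V_i$. Hence
$k(\overline G/C)\leq|V|^{10}\leq b^{10}$. Let $K$ be the kernel of the
action of $C$ on $\{S_1,\ldots,S_n\}$. Then $k(C/K)\leq 2^n\leq b$.
Finally, $K/VE$ embeds in $\prod_i\Out(S_i)$, which is solvable of
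derived length at most $3$ by the classification. Thus
$k_\pi(K/VE)\leq b^3$, and
\[
k_\pi(G)\leq k(F)\,k_\pi(E)\,k_\pi(K/VE)\,k(C/K)\,k(\overline G/C)
\leq b^{1+8+3+1+10}.\qedhere
\]
\end{proof}

\subsection{Groups with $\dd_\pi(G)$ bounded below}

Call a simple group \emph{mixed} if it is neither a $\pi$-group nor a
$\pi'$-group. We first show that \eqref{eq:MNR} holds up to a factor
depending only on a lower bound for $\dd_\pi(G)$.

\begin{pro}\label{pro:constant}
For every $\delta>0$ there is a number $c'(\delta)$ such that every
finite group $G$ with $\dd_\pi(G)\geq\delta$ has a $\pi$-subgroup $H$
with $k_\pi(G)\leq c'(\delta)k(H)$.
\end{pro}

\begin{proof}
By Lemma \ref{lem:basic}, $\dd_\pi(G)\leq\prod_S\dd_\pi(S)$, where $S$
runs over the composition factors of $G$. So each of them has
$\dd_\pi(S)\geq\delta$. By Lemma \ref{lem:34}, the number $t$ of mixed
composition factors satisfies $(3/4)^t\geq\delta$. It is therefore
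enough to prove the following for $0\leq s\leq t$: if a group $X$ has at
most $s$ mixed composition factors, each with $\dd_\pi\geq\delta$, then
$k_\pi(X)\leq(t!\,c(\delta))^sk(H)$ for some $\pi$-subgroup $H$ of $X$.

We use induction on $s$. If $X$ is $\pi$-separable, Lemma
\ref{lem:basic}(iii) applies. Otherwise $X$ has a chief factor
$S_1\times\cdots\times S_n$ with $S_i$ mixed and $n\leq t$. Let $Y$ be
the kernel of the action of $X$ on the set of the $S_i$, so that
$k_\pi(X)\leq t!\,k_\pi(Y)$. Put $C=\bC_Y(S_1)$. Then $Y/C$ is almost
simple with socle $S_1$. Let $Y_j$ be the preimages in $Y$ of the
solvable subgroups given by Theorem \ref{thm:cover}. Every
$\pi$-element of $Y$ is conjugate into some $Y_j$, so
$k_\pi(Y)\leq c(\delta)k_\pi(Y_j)$ for some $j$. The mixed composition
factors of $Y_j$ are those of $C$. They are composition factors of $X$,
and there are at most $s-1$ of them. Now apply induction to $Y_j$.
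\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neumann}]
Proposition \ref{pro:constant} gives a $\pi$-subgroup $H_0$ with
$k(H_0)\geq\eta|G|_\pi$, where $\eta=\delta/c'(\delta)$. Then
$|G|_\pi/|H_0|\leq1/\eta$ and $\Pro(H_0)\geq\eta$. By Neumann's theorem,
$H_0$ has a subgroup $H_1$ with $|H_0:H_1|$ and $|H_1'|$ bounded in
terms of $\eta$. Take $H=\bC_{H_1}(H_1')$.
\end{proof}


\section{Simple groups}\label{sec:simple}

Throughout this section $S$ is a non-abelian simple group. We may assume
that $\pi$ is a non-empty set of prime divisors of $|S|$. Let $h$ be the
largest order of an intravariant solvable $\pi$-subgroup of $S$, and let
$a$ be the largest order of an abelian $\pi$-section. Then $a\geq2$, and
$h\geq|S|_p$ for all $p\in\pi$. Theorem \ref{thm:simple} asserts that
$k_\pi(S)\leq h$ and $k_\pi(S)\leq a^8$.

\begin{pro}\label{pro:alt}
Theorem \ref{thm:simple} holds for $S=\Al_n$.
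\end{pro}

\begin{proof}
Let $p=\min\pi$, and suppose first that $p=2$. Then
$a\geq2^{\lfloor n/2\rfloor-1}$, so $k(S)\leq2^{n-1}\leq a^4$. Let $u_n$
be the number of partitions of $n$. The standard inequality
$u_{n+2}\leq u_{n+1}+u_n$ gives $u_{n+4}\leq3u_{n+1}+2u_n\leq8u_n$,
whereas $|\Al_{n+4}|_2\geq8|\Al_n|_2$. For $n=8,9,10,11$ we have
$u_n=22,30,42,56$ and $|\Al_n|_2=64,64,128,128$. Hence
$k(S)\leq2u_n\leq|S|_2$ for all $n\geq8$. For $n=5,6,7$ we have
$k(S)=5,7,9$ and $|S|_2=4,8,8$. So $k_\pi(S)\leq|S|_2$ unless $S$ is a
$\pi$-group, and then a Sylow subgroup of order $5$ or $9$ suffices.

Now let $p$ be odd, and put $m=\lfloor n/p\rfloor$ and $t=(p+1)/2$. The
nontrivial cycle lengths of a $\pi$-element, listed in any order, form a
sequence $(n_1,\ldots,n_s)$ of odd integers $n_i\geq p$ with
$\sum\lfloor n_i/p\rfloor\leq m$. Each value of $\lfloor n_i/p\rfloor$
allows at most $t$ values of $n_i$. So there are at most
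$\sum_s\binom ms t^s=(1+t)^m$ such sequences. An $\Sy_n$-class that
splits in $\Al_n$ has distinct cycle lengths. It therefore gives at
least two sequences, unless it consists of cycles of length $n$ or
$n-1$, and only one of these two numbers is odd. Hence
\[k_\pi(S)\leq\left(\frac{p+3}{2}\right)^m+1.\]
As $a\geq p^m$, this is at most $a^2$. It is at most $|S|_p$ if
$p\geq5$, or if $p=3$ and $n\geq9$. For $n=6,7,8$ there are at most $8$
classes of elements of odd order, and $|S|_3=9$. Finally, for $n=5$ we
have $k_3(S)=2$ and $k_{\{3,5\}}(S)=4<|S|_5$.
\end{proof}

\begin{pro}\label{pro:spor}
Theorem \ref{thm:simple} holds for the sporadic groups and the Tits
group.
\end{pro}

\begin{proof}
We use the class lists in \cite{Atlas}. In all cases
$k(S)\leq194\leq a^8$. Put $m=\max_{p\in\pi}|S|_p$.

Let $S\neq J_1$. We claim that $k_\pi(S)\leq m$. It is enough to check
this when $m<k(S)$ and $\pi$ consists of all the prime divisors $p$ of
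$|S|$ with $|S|_p\leq m$. For these sets all nontrivial $\pi$-elements
have prime order, apart from elements of order $15$, $21$ or $35$ in
$M_{23}$, $He$, $Fi_{23}$ and $J_4$, and counting the classes gives the
claim. The closest case is $S=J_4$ with $\pi=\{5,7\}$, where
$k_\pi(S)=6$ and $m=7$.

Let $S=J_1$. Then $k(S)=15$, and all subgroups are intravariant since
$\Out(S)=1$. If $19\in\pi$ or $\{3,5\}\subseteq\pi$, take a cyclic
subgroup of order $19$ or $15$. Otherwise $k_\pi(S)\leq8$, which
suffices if $2$ or $11$ lies in $\pi$. In the remaining cases either
$|\pi|=1$, or $7\in\pi$ and $k_\pi(S)\leq4$.
\end{proof}

From now on, let $S=G/\bZ(G)$ with $G=\bG^F$. Here $\bG$ is a simple,
simply connected algebraic group in characteristic $\ell$, of rank $r$
and with $N$ positive roots, and $F$ is a Steinberg endomorphism. Define
$q$ by $|S|_\ell=q^N$, so that $q$ is irrational for the Suzuki and Ree
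groups. In types $A$ and $E_6$ we put $\epsilon=1$ for the untwisted
groups and $\epsilon=-1$ for the twisted groups. Fulman and Guralnick
\cite[Theorem 1.1 and Table 1]{FG} proved that
\begin{equation}\label{eq:FG}
k(S)\leq k(G)\leq27.2\,q^r.
\end{equation}

\begin{pro}\label{pro:defining}
Theorem \ref{thm:simple} holds if $\ell\in\pi$.
\end{pro}

\begin{proof}
A Sylow $\ell$-subgroup has an abelian quotient of order $q^r$, coming
from the simple roots. So $k(S)\leq27.2\,a\leq a^6$.

By \eqref{eq:FG} we have $k(S)\leq|S|_\ell$ when $q^{N-r}\geq27.2$. This
leaves the families $\PSL(2,q)$ and $\PSL^\epsilon(3,q)$, and the groups
$\mathrm{Sz}(8)$, $\PSp(4,q)$ with $3\leq q\leq5$, and
$\PSL^\epsilon(4,q)$ with $q\leq3$. These finitely many groups have
$k(S)\leq34$ by \cite{Atlas}, and $|S|_\ell\geq64$. For
$\PSL^\epsilon(3,q)$ with $q\geq3$ we have $k(S)\leq q^2+q+10\leq q^3$
by \cite{SF}, and $k(\PSL(3,2))=6<8$. For $\PSL(2,q)$ with $q\geq5$ odd,
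$k(S)=(q+5)/2\leq q$. For $q$ even, $k(S)=q+1$. Then either
$k_\pi(S)\leq q$, or $S$ is a $\pi$-group and we use the unique class of
cyclic subgroups of order $q+1$.
\end{proof}

Suppose now that $\ell\notin\pi$. Let $\bT$ be an $F$-stable maximal
torus in an $F$-stable Borel subgroup, with Weyl group $W$. The
$G$-classes of $F$-stable maximal tori correspond to the $F$-classes of
$W$. If $\bT_w$ corresponds to $w\in W$, then $\bT_w^F\cong\bT^{wF}$ and
$\bN_G(\bT_w)/\bT_w^F\cong C_w:=\bC_W(wF)$, see
\cite[Section 25.1]{MT}. Put
\[
T_w=\bO_\pi(\bT^{wF}),\qquad Z=\bO_\pi(\bZ(G)),\qquad
Z_t=\{z\in Z\mid zt\in t^W\}
\]
for $t\in\bT$. Note that $Z_t$ is a subgroup of $Z$. Define
\[\nu(w)=\frac1{|Z|}\sum_{t\in T_w}|Z_t|,\]
so that $\nu(w)\leq|T_w|$. For $Z=1$, the next formula is the one
obtained from \cite[Theorem 3.15]{MNR} in the proof of
\cite[Theorem 5.6]{HMM}.

\begin{lem}\label{lem:average}
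We have $k_\pi(S)=\frac1{|W|}\sum_{w\in W}\nu(w)$.
\end{lem}

\begin{proof}
By \cite[Proposition 3.7.3]{Carter85}, the map $x^G\mapsto x^\bG\cap\bT$
is a bijection from the semisimple classes of $G$ to the $F$-stable
$W$-orbits on $\bT$. It preserves element orders and commutes with
multiplication by $Z$. Let $\Omega$ be the set of $F$-stable $W$-orbits
of $\pi$-elements. The classes of $\pi$-elements of $S$ then correspond
to the $Z$-orbits on $\Omega$. The $Z$-orbit of $t^W\in\Omega$ has
length $|Z|/|Z_t|$. Each $O\in\Omega$ gives exactly $|W|$ pairs $(w,t)$
with $t\in O$ and $wF(t)=t$, and the formula follows.
\end{proof}

We recall the description of $\Aut(S)$ in
\cite[Sections 1.15 and 2.5]{GLS}. The bijective endomorphisms of $\bG$
generate a group $\Gamma$ of abstract automorphisms. The algebraic
automorphisms form a normal subgroup $\Gamma_0$ with $\Gamma/\Gamma_0$
infinite cyclic, and every element outside $\Gamma_0$ is a Steinberg
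endomorphism or the inverse of one. Moreover,
$\Aut(S)\cong\bC_\Gamma(F)/\langle F\rangle$. In particular, $\Aut(S)$
acts on the $F$-stable maximal tori. Call $w$ \emph{stable} if $\Aut(S)$
preserves the $G$-class of $\bT_w$.

Diagonal and field automorphisms preserve every class of tori. Graph
automorphisms act through the corresponding automorphisms of $W$, which
are inner in types $A_n$, $E_6$, and $D_n$ with $n$ odd. So every $w$ is
stable unless $S$ is $B_2(2^f)$, $G_2(3^f)$, $F_4(2^f)$, or an untwisted
$D_n(q)$ with $n$ even. For the classes of $W$ we refer to
\cite{Carter72}. We write $\Phi_e$ for the $e$th cyclotomic polynomial.

\begin{lem}\label{lem:tori}
Let $w\in W$.
\begin{enumerate}[\rm(i)]
\item If $w$ is stable and $p\in\pi$, then $|T_w|\,|C_w|_p\leq|Z|\,h$.
\item If $w$ is not stable, then $|T_w|\leq h$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $P$ be a Sylow $p$-subgroup of $\bN_G(\bT_w)$. The image of
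$\bO_\pi(\bT_w^F)P$ in $S$ is a solvable $\pi$-group of order
$|T_w||C_w|_p/|Z|$. It is intravariant, by stability and Sylow's
theorem.

(ii) Here $Z=1$ except in type $D_n$, where $|Z|$ divides $4$. By (i),
it suffices to find a stable $v$ with $|T_w|\leq|T_v|$, such that $4$
divides $|C_v|$ in type $D_n$. Note that $|\bT^{wF}|$ is the value at
$q$ of the characteristic polynomial $\prod_e\Phi_e^{m_e}$ of $w$.

Consider types $B_2$, $G_2$, $F_4$ and $D_4$. Graph automorphisms
preserve characteristic polynomials, so a class determined by its
polynomial is stable. In $W(D_4)$ this applies to the two classes whose
polynomial is divisible by $\Phi_3$ or $\Phi_6$. So in type $D_4$ only
$e\in\{1,2,4\}$ can occur for $w$. Since $\sum_em_e\varphi(e)=r$, there
is an $e$ with $m_e>0$ and $|T_w|\leq(\Phi_e(q)_\pi)^{r/\varphi(e)}$. For
every such $e$, the group $W$ has exactly one class with polynomial
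$\Phi_e^{r/\varphi(e)}$, and we take $v$ in this class. In type $D_4$,
$|C_v|$ is $192$ or $16$.

In type $D_n$ with $n\geq6$ even, the elements that are not stable are
the signed permutations all of whose cycles are positive and of even
length. A positive cycle of length $2j$ contributes the factor
$q^{2j}-1$ to the order of the torus, and
\[(q^{2j}-1)_\pi\leq\max\{(q^j-1)_\pi^2,\,(q^j+1)_\pi^2\}.\]
So we can replace this cycle by two cycles of length $j$ and equal sign
without decreasing $|T_w|$. Repeat until a stable element $v$ is
reached. It has two cycles of the same length and sign, so its
centralizer in $W(B_n)$ has order divisible by $8$. Hence $4$ divides
$|C_v|$.
\end{proof}

\begin{pro}\label{pro:cross}
Theorem \ref{thm:simple} holds if $\ell\notin\pi$.
\end{pro}

\begin{proof}
Lemma \ref{lem:average} gives $k_\pi(S)\leq\max_w|T_w|\leq|Z|a$. Either
$|Z|\leq4\leq a^2$, or $S=\PSL^\epsilon(n,q)$ with $n\geq5$. In the
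latter case the torus of order $(q-\epsilon)^{n-1}$ shows that
$a\geq|Z|$. Thus $k_\pi(S)\leq a^3$.

It remains to show that $k_\pi(S)\leq h$. If $Z=1$, then Lemma
\ref{lem:tori} gives $\nu(w)\leq h$ for all $w$, and we are done. So let
$Z\neq1$.

We first treat all types other than $A_r$ with $r\geq2$. Then $Z$ is a
$p$-group, with $p=3$ in type $E_6$ and $p=2$ otherwise. We again show
that $\nu(w)\leq h$ for all $w$. By Lemma \ref{lem:tori}, this holds if
$w$ is not stable, and it holds if
\begin{equation}\label{eq:Zt}
|Z_t|\leq|C_w|_p\quad\text{for all }t\in T_w.
\end{equation}
Replacing $t$ by its $p$-part can only enlarge $Z_t$, so it is enough to
check \eqref{eq:Zt} for $p$-elements $t$.

\smallskip
\emph{Types $A_1$, $B_n$, $C_n$ and $E_7$.} Here $|Z|=2$ and
$-1\in C_w$, so \eqref{eq:Zt} holds.

\smallskip
\emph{Types $D_n$ and ${}^2D_n$, $n\geq4$.} Here $q$ is odd, and $wF$
acts on $\bT$ as $t\mapsto x(t)^q$ for a signed permutation
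$x\in W(B_n)$. The number of negative cycles of $x$ is even exactly when
$G$ is untwisted. If the cycle lengths are $n_1,\ldots,n_c$, then
$|C_w|$ is divisible by $2^{c-1}n_1\cdots n_c$, and by twice this number
if two cycles have the same length and sign. We may assume that $w$ is
stable and that $|Z|$ does not divide $|C_w|$. Since $|Z|\leq 4$, and
$|Z|=2$ for ${}^2D_n$ with $n$ even, only two cases remain:
\begin{enumerate}[\rm(a)]
\item $c=1$ and $n$ is odd;
\item $c=2$, and the cycles have the same sign and distinct odd lengths.
\end{enumerate}
In both cases $x=\pm y$ with $y$ of odd order. If $t\in T_w$ is a
$2$-element, then $y$ normalizes $\langle t\rangle$ and hence fixes $t$.
Let $\bar t$ be the image of $t$ in $\SO_{2n}$. Its pairs of eigenvalues
$\lambda,\lambda^{-1}$ are therefore constant along each cycle of $x$.

Let $z_0$ generate the kernel of $\bG\to\SO_{2n}$. If $z_0\in Z_t$, then
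the centralizer of $\bar t$ in $\SO_{2n}$ is disconnected, so both $1$
and $-1$ are eigenvalues of $\bar t$. This is impossible in case (a).
There $\bZ(\bG)$ is cyclic, so $Z_t=1$. In case (b), suppose that
$|Z_t|=4$. Then $\bar t$ has eigenvalues $1$ and $-1$ with
multiplicities $2n_1$ and $2n_2$ in some order, and $\bar t$ is
conjugate to $-\bar t$. This contradicts $n_1\neq n_2$. So
$|Z_t|\leq2\leq|C_w|_2$, and \eqref{eq:Zt} holds in both cases.

\smallskip
\emph{Types $E_6$ and ${}^2E_6$.} Here $\epsilon q\equiv1\pmod3$, and
$wF$ acts as $t\mapsto y(t)^{\epsilon q}$ for some $y\in W$, with
$C_w=\bC_W(y)$. We may assume that $3$ does not divide $|C_w|$. Then the
characteristic polynomial of $y$ is one of
\[
\Phi_1^3\Phi_2\Phi_4,\quad\Phi_1^2\Phi_2^2\Phi_4,\quad
\Phi_1^2\Phi_5,\quad\Phi_1\Phi_2\Phi_5,\quad\Phi_1\Phi_2\Phi_8.
\]
Put $x_e=|\Phi_e(\epsilon q)|_\pi$. The classes with polynomials
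$\Phi_1^6$, $\Phi_1^2\Phi_2^4$ and $\Phi_1^2\Phi_4^2$ have centralizer
orders $51840$, $1152$ and $96$. By Lemma \ref{lem:tori}(i), each of
$x_1^6$, $x_1^2x_2^4$ and $x_1^2x_4^2$ is at most $h$. Since
\[
(x_1^3x_2x_4)^4=x_1^6\cdot x_1^2x_2^4\cdot(x_1^2x_4^2)^2,\qquad
(x_1^2x_2^2x_4)^2=x_1^2x_2^4\cdot x_1^2x_4^2,
\]
we get $\nu(w)\leq|T_w|\leq h$ in the first two cases.

In the other three cases $y$ has order $5$, $10$ or $8$. Let $t\in T_w$
be a $3$-element. As $\epsilon q\equiv1\pmod 3$, the element $y$ induces
an automorphism of $3$-power order on $\langle t\rangle$. So $y$ lies in
the stabilizer $W_t$. Suppose that $Z_t\neq1$. Then $W_t$ is normal of
index $3$ in the stabilizer of the coset $tZ$. If $5$ divides $|W_t|$,
this contradicts the Frattini argument, because a Sylow $5$-normalizer
of $W$ has order $40$. So $y$ has order $8$. As $\bG$ is simply
connected, $W_t$ is generated by reflections. A reflection subgroup of
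$W$ containing an element of order $8$ has type $D_5$ or $E_6$, and so
has order divisible by $5$, which we have excluded. Thus $Z_t=1$, and
\eqref{eq:Zt} holds.

\smallskip
\emph{The groups $\PSL^\epsilon(n,q)$, $n\geq3$.} Put
$d=|Z|=\gcd(n,q-\epsilon)_\pi$, and let $p$ be a prime divisor of $d$.
Every $w$ is stable, and $wF$ acts as $t\mapsto y(t)^{\epsilon q}$,
where $y$ runs over $\Sy_n$ as $w$ runs over $W$. Let $f(z)$ be the
number of fixed points of $z\in Z$ on the set $\Omega$ from the proof of
Lemma \ref{lem:average}. Then $k_\pi(S)=\frac1d\sum_{z\in Z}f(z)$, and
$f(1)$ is the average of $|T_w|$.

The proportion of $p'$-elements in $\Sy_n$ is
$\prod_{1\leq i\leq n/p}(1-\frac1{ip})\leq1-\frac1p$, see \cite{ET}. So
$p$ divides $|C_w|$ for a proportion at least $1/p$ of the elements $w$.
Lemma \ref{lem:tori}(i) now gives
\begin{equation}\label{eq:f1}
\frac{f(1)}d\leq\frac h{|W|}\sum_{w\in W}\frac1{|C_w|_p}
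\leq h\left(1-\frac{p-1}{p^2}\right).
\end{equation}

Let $z\in Z$ be a scalar of order $e>1$ and put $m=n/e$, so that
$n-m\geq2$. An element of $\Omega$ fixed by $z$ is a multiset of
eigenvalues made up of $m$ cosets of $\langle z\rangle$. It is
determined by the $e$th powers of these cosets. These form a multiset of
$m$ roots of unity of $\pi$-order, invariant under
$\lambda\mapsto\lambda^{\epsilon q}$, with product $(-1)^{(e-1)m}$.

We count such multisets as in Lemma \ref{lem:average}. Their number is
the average, over $y\in\Sy_m$, of the number of $\pi$-elements of the
given determinant in the corresponding torus of $\GL^\epsilon(m,q)$. If
$y$ has cycle lengths $m_i$, the latter number is at most
\[
\frac{\prod_i(q^{m_i}-\epsilon^{m_i})_\pi}{(q-\epsilon)_\pi}
=\frac{|T_w|}{(q-\epsilon)_\pi^{\,n-m}}\leq\frac{dh}{d^2},
\]
where $w$ corresponds to $y$ regarded as an element of $\Sy_n$. Hence
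$f(z)\leq h/d$, and
\[
\frac1d\sum_{z\neq1}f(z)\leq h\,\frac{d-1}{d^2}\leq h\,\frac{p-1}{p^2}.
\]
Adding \eqref{eq:f1} yields $k_\pi(S)\leq h$.
\end{proof}

Propositions \ref{pro:alt}, \ref{pro:spor}, \ref{pro:defining} and
\ref{pro:cross} together prove Theorem \ref{thm:simple}. We turn to
Theorem \ref{thm:cover}. In what follows, ``bounded'' means bounded in
terms of $\delta$.

\begin{lem}\label{lem:rank}
Let $S$ be a non-abelian simple group, not a $\pi'$-group, with
$\dd_\pi(S)\geq\delta$. Then either $|S|$ is bounded, or $S$ is of Lie
type of bounded rank in characteristic $\ell\notin\pi$.
\end{lem}

\begin{proof}
We may ignore the sporadic groups and the Tits group. If $S$ is of Lie
type and $\ell\in\pi$, then $\delta\leq\dd_\ell(S)\leq27.2\,q^{r-N}$ by
\eqref{eq:FG}. For $\PSL(2,q)$ we use $\dd_\ell(S)\leq3/q$ instead.
Either way $|S|$ is bounded. It remains to bound the degree when $S$ is
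alternating, and the rank when $S$ is classical and $\ell\notin\pi$. Let
$p\in\pi$ divide $|S|$ and let $P\in\Syl_p(S)$. Then
$\dd_p(S)\geq\delta$.

Suppose that $p\leq4/\delta$. If $S$ has a section $\Al_m$, then $P$ has
a section that is a direct product of $j=\lfloor m/(2p^2)\rfloor$
non-abelian groups. So $\delta\leq(5/8)^j$, and $m$ is bounded. This
bounds the degree and, through the Weyl group of $S$, the rank.

Suppose that $p>4/\delta$. Then $p\geq5$, and $P$ is abelian by Lemma
\ref{lem:basic}(iv). In an alternating group every nontrivial
$p$-element is conjugate to at least $(p-1)/2$ of its powers, which
gives $\dd_p(S)\leq\frac1p+\frac2{p-1}<\delta$. So $S$ is classical.
Also $p$ does not divide $|\bZ(G)|$. Otherwise $S=\PSL^\epsilon(n,q)$
with $p\mid\gcd(n,q-\epsilon)$, and the permutation matrix of a
$p$-cycle acts nontrivially on the group of diagonal $p$-elements modulo
scalars, making $P$ non-abelian.

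Let $\rho$ be the proportion of $w\in W$ with $|\bT^{wF}|_p=|P|$. Lemma
\ref{lem:average} for the set $\{p\}$ gives $\delta\leq\rho+1/p$, so
$\rho\geq\delta/2$. Each $wF$ determines a permutation of $n$ letters,
where $n\in\{r,r+1\}$, and this permutation is uniformly distributed in
$\Sy_n$. If its cycle lengths are $n_i$, then $\bO_p(\bT^{wF})$ embeds
in a product of cyclic groups of orders $q^{n_i}\pm1$. Let $e$ be the
order of $q^2$ modulo $p$. The rank of $\bO_p(\bT^{wF})$ is then at most
the number of $n_i$ divisible by $e$, and the average of this number is
$\sum_{1\leq j\leq n/e}\frac1{je}\leq(1+\ln n)/e$. On the other hand, a
torus with $\lfloor(n-1)/(2e)\rfloor$ factors of order $q^{2e}-1$ shows
that the nontrivial group $P$ has rank at least $(n-1)/(4e)$. By
Markov's inequality, $\rho\leq4(1+\ln n)/(n-1)$. So $n$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
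If $|S|$ is bounded, take all the cyclic subgroups of $A$. By Lemma
\ref{lem:rank}, we may therefore assume that $S$ is of Lie type, that
$\ell\notin\pi$, and that $|W|$ is bounded.

We claim that every $\pi$-element $g\in A$ fixes an $F$-stable maximal
torus. The preimage $B$ of $\langle g\rangle$ in $\bC_\Gamma(F)$ is
abelian, and $B\cap\Gamma_0$ embeds in $\langle g\rangle$. So
$B=\langle\sigma,\tau\rangle$, where $\sigma$ is a Steinberg
endomorphism and $\tau$ is an algebraic automorphism of order prime to
$\ell$. By the Lang--Steinberg theorem, $(\bG^\tau)^\circ$ has a
$\sigma$-stable maximal torus $\bT_0$. Then $\bL=\bC_\bG(\bT_0)$ is
connected, reductive and $B$-invariant. Suppose that $[\bL,\bL]\neq1$.
By \cite[Theorem 7.5]{Steinberg}, the semisimple automorphism $\tau$
stabilizes a Borel subgroup of $[\bL,\bL]$ and a maximal torus in it. So
$\tau$ centralizes the image of the sum of the positive coroots of
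$[\bL,\bL]$. This contradicts the maximality of $\bT_0$. Hence $\bL$ is
a maximal torus of $\bG$, and the claim follows.

The group $A$ has at most $|W|$ orbits on the $F$-stable maximal tori.
Let $X$ be the stabilizer of such a torus $\bL$, and put
$D=\bL^F/\bZ(G)$. Then $D$ is an abelian normal subgroup of $X$ with
$|X\cap S:D|\leq|W|$. The centralizer $R$ of $(X\cap S)/D$ in $X$ is a
normal subgroup of index at most $|W|!$. It is solvable, because
$R\cap S$ is metabelian and $\Out(S)$ is solvable. So $X$ is a union of
at most $|W|!$ solvable subgroups $R\langle x\rangle$. In total,
$|W|\cdot|W|!$ subgroups suffice.
\end{proof}


\section{Counterexamples and open questions}\label{sec:examples}

The groups $\Sy_6$ for $p=5$ and $\Aut(\Al_6)$ for $p=3$ satisfy
\eqref{eq:MNR}, but only with equality. In each case, the subgroups
giving equality do not keep pace when we pass to a double cover or to a
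suitable subgroup of index $2$. Attaching an extraspecial group counts
the classes of the original group many times and the new classes only
once. This preserves the shortfall and prevents other subgroups from
making it up.

\begin{pro}\label{pro:five}
Let $G$ be the central product of a Schur double cover of $\Sy_6$ and an
extraspecial group $E$ of order $32$. Then $k_{5'}(G)=165$, and
$k(H)\leq163$ for every $5'$-subgroup $H$ of $G$.
\end{pro}

\begin{proof}
We have $G/E\cong\Sy_6$. For $K\leq\Sy_6$, let $\widetilde K$ and $G_K$
be its preimages in the double cover and in $G$. Let $s(K)$ be the
number of spin characters of $\widetilde K$, that is, of irreducible
characters that are nontrivial on the center of the double cover. Then
$s(K)\leq k(K)$, and their squared degrees add up to $|K|$. Since $E$
has $16$ linear characters and one faithful irreducible character,
\begin{equation}\label{eq:five}
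k(G_K)=16\,k(K)+s(K).
\end{equation}
We have $k(\Sy_6)=11$, and the spin characters of $\Sy_6$ have degrees
$4$, $4$, $4$, $4$, $16$, $20$, see \cite{Atlas}. So $k(G)=182$. The
group $G$ has one class of elements of order $5$, with centralizer
$C_5\times E$. It therefore has $k(E)=17$ classes of elements of order
divisible by $5$, and $k_{5'}(G)=165$.

Let $K$ be a $5'$-subgroup of $\Sy_6$. We claim that $k(K)\leq10$, and
that $s(K)\leq3$ if $k(K)=10$. The group $K$ is solvable, hence not
primitive, and it has no orbit of length $5$. So it is conjugate into
$\Sy_3\wr C_2$, $\Sy_4\times C_2$ or
$C_2\wr\Sy_3\cong\Sy_4\times C_2$.

Suppose that $K\leq\Sy_3\wr C_2=C_3^2\rtimes D_8$. If $9$ divides $|K|$,
then $K=C_3^2\rtimes L$ with $L\leq D_8$. This group has $6$ classes if
$L$ is $\bZ(D_8)$ or $C_4$, and $9$ classes otherwise. If $9$ does not
divide $|K|$, then $|K|\leq12$, because $D_8$ is irreducible on $C_3^2$.
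As $\Sy_6$ has no abelian subgroup of order $12$, we get $k(K)\leq8$.

Subgroups of $\Sy_4$ have at most $5$ classes, with equality only for
$D_8$ and $\Sy_4$. So a subgroup $K$ of $\Sy_4\times C_2$ has at most
$10$ classes, and equality forces $|K|\in\{16,48\}$. In that case
$|\Sy_6:K|$ is odd. A spin character of $\widetilde K$ induces to a sum
of spin characters of $\Sy_6$, so its degree is divisible by $4$. Hence
$s(K)\leq|K|/16\leq3$, proving the claim.

Now let $H$ be a $5'$-subgroup of $G$. If $E\leq H$, then
\eqref{eq:five} gives $k(H)\leq\max\{160+3,\,17\cdot9\}=163$. Otherwise
$k(H)\leq|H\cap E|\,k(HE/E)\leq160$.
\end{proof}

\begin{pro}\label{pro:three}
Let $A=\Aut(\Al_6)=\mathrm{P\Gamma L}(2,9)$ and $B=\PGL(2,9)$. Let $C$
be a maximal subgroup of an extraspecial group $E$ of order $2^7$, and
put
\[G=\{(x,e)\in A\times E\mid x\in B\Leftrightarrow e\in C\}.\]
Then $k_{3'}(G)=362$, and $k(H)\leq359$ for every $3'$-subgroup $H$ of
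$G$.
\end{pro}

\begin{proof}
Identify $C$ with $1\times C$, so that $G/C\cong A$. For $K\leq A$, let
$G_K$ be its preimage in $G$. The $32$ linear characters of $C/\bZ(E)$
extend to $E$, and hence to $G$. The remaining irreducible characters of
$C$ are the two constituents of the faithful irreducible character of
$E$. They are conjugate in $G$, with inertia group $B\times C$. Clifford
theory for $3$-Brauer characters
\cite[Theorem 8.9 and Corollary 8.20]{Navarro} gives
\begin{equation}\label{eq:three}
k_{3'}(G_K)=\begin{cases}
32\,k_{3'}(K)+k_{3'}(K\cap B)&\text{if }K\not\leq B,\\
34\,k_{3'}(K)&\text{if }K\leq B.
\end{cases}
\end{equation}
The classes of $A$ consist of elements of orders $1$, $2$, $2$, $2$,
$3$, $4$, $4$, $4$, $5$, $6$, $8$, $8$, $10$, so $k_{3'}(A)=11$. Also
$k_{3'}(B)=10$. Hence $k_{3'}(G)=362$.

A Sylow $2$-subgroup $P$ of $A$ is the stabilizer of $\{0,\infty\}$ on
the projective line, so $P\cong C_8\rtimes\Aut(C_8)$. It has $11$
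classes, and $P\cap B$ is dihedral of order $16$, with $7$ classes.
Since $P$ has an irreducible character of degree $4$, it has no abelian
subgroup of index $2$. So its proper subgroups have at most $10$
classes. A $3'$-subgroup of $A$ of order divisible by $5$ meets $\Al_6$
in $C_5$ or $D_{10}$. It therefore lies in a Sylow $5$-normalizer
$C_2\times(C_5\rtimes C_4)$, and it too has at most $10$ classes.

Now let $H$ be a $3'$-subgroup of $G$. If $C\leq H$, then
\eqref{eq:three} gives $k(H)\leq\max\{352+7,\,340\}=359$. Otherwise
$k(H)\leq|H\cap C|\,k(HC/C)\leq32\cdot11=352$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $G$ be the group of Proposition \ref{pro:five} or \ref{pro:three},
and let $(u,v)$ be $(165,163)$ or $(362,359)$, respectively. Then
$k_{p'}(G^n)=u^n$. A $p'$-subgroup $H$ of $G^n$ has a normal series with
$n$ factors, each isomorphic to a $p'$-subgroup of $G$. So
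$k(H)\leq v^n$ by Lemma \ref{lem:basic}(i). In both cases
$u>v^{1.001}$.
\end{proof}

We end with three questions. First, both examples depend on numerical
coincidences in $\Aut(\Al_6)$, and we know of no counterexample for any
other prime. Does \eqref{eq:MNR} hold for $\pi=p'$ whenever
$p\notin\{3,5\}$?

Second, what is the least constant $c$ such that every finite group has,
for every $\pi$, a $\pi$-subgroup $H$ with $k_\pi(G)\leq k(H)^c$? Our
results give $1.001<c\leq23$, and we have made no effort to optimize the
upper bound.

Third, can $m$ in Theorem \ref{thm:neumann} be taken polynomial in
$1/\delta$? If one asks only for a solvable $\pi$-subgroup $H$ with
$|G|_\pi/|H|\leq m$, then Theorem \ref{thm:main}(i) gives $m=1/\delta$.


\end{document}
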